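# Sharp Crossover Laws for the Fractal Dimensions of a Langevin Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the correlation integral of a Langevin equation depends jointly on the radius $r$, the noise strength $\epsilon$ and the record length $T$. For every hyperbolic attractor, observed in an embedding of dimension $e$, we prove that it agrees up to constant factors with $r^2/[T(r+\epsilon^2)]+[r/(r+\epsilon)]^eC_0(r+\epsilon)$, where $C_0$ is the noise-free correlation integral. This locates the four scaling regimes proposed by Egolf and Greenside and shows which of them occur for a given $T$. The Brownian regime always lies below $r\sim\epsilon^2$ and the chaotic regime above $r\sim\epsilon$. Without assuming hyperbolicity, we obtain the Brownian crossover in closed form for the algorithms of Grassberger and Procaccia and of Higuchi.

---

The correlation dimension [1] is widely used to decide whether an irregular signal comes from a few deterministic degrees of freedom. Real systems are driven by noise and are observed for a finite time, and both facts add scaling regimes to a dimension plot. To interpret the plot, one must know where each regime begins and ends.

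The first studies treated the two effects separately. Ben-Mizrachi, Procaccia and Grassberger [2] found that, for noisy maps, the slope changes from the attractor dimension to the embedding dimension below the noise level. Ott, Yorke and Yorke [3] conjectured a related power law for the volume of a noisy attractor and verified it in several cases. Osborne and Provenzale [4] found finite dimensions in purely stochastic records. Theiler [5] traced these to pairs of points that are close in time. He derived the regimes for Gaussian processes by separating short lags from long ones, a device that we borrow.

Egolf and Greenside [6] combined the two effects in a chaotic Langevin equation. They proposed four regimes, belonging to the Brownian path, the smooth orbit, the attractor and the filling of space. Their simulations placed the Brownian regime at very small scales, but left open how the extent of each regime depends on the noise and the record length.

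Later work gave formulas for measurement noise [7,8], numerical tests of such formulas on dynamical noise [9], and a mean-field account of finite-record crossovers for random walks [10]. The closest rigorous results known to us concern stationary measures. For hyperbolic attractors these converge to the Sinai–Ruelle–Bowen (SRB) measure as the noise vanishes [11,12]. Li and Yi [13] related the leading logarithm of their entropy to the attractor dimension, under regularity hypotheses. These results do not give the correlation integral at radii comparable with the noise, or for a finite record.

In this paper we prove a single law that covers all four regimes, with constants independent of the radius, the noise and the record length. We then give exact formulas that do not require hyperbolicity.

We consider
$$dX_t=F(X_t)\,dt+\epsilon\,dW_t,\qquad X_0=x_0\in\mathbb R^d, \tag{1}$$
where $F$ is smooth, $W$ is a standard Brownian motion, and solutions do not explode. The noise-free flow is $\phi^t$. Let $\Pi$ select some of the coordinates. The observed vector and its noise-free counterpart are
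$$Y_t=(\Pi X_{t+j\tau})_{0\le j<k}\in\mathbb R^e,\qquad h(x)=(\Pi\phi^{j\tau}x)_{0\le j<k}.$$
This covers both the full state vector ($k=1$) and delay embeddings of one variable ($k=e$). After a transient $t_0$, the correlation integral of the record is
$$C(r)=T^{-2}\operatorname{area}\{(s,t)\in[t_0,t_0+T]^2:|Y_s-Y_t|\le r\}.$$
As in Ref. [6], pairs that are close in time are kept. Angle brackets will denote averages over the noise.

Let $\Lambda$ be a hyperbolic attractor. That is, $\Lambda$ is a compact, transitive, attracting set without equilibria, with a uniformly hyperbolic splitting $\mathbb RF\oplus E^u\oplus E^s$ and $d_u=\dim E^u\ge1$. We do not assume mixing. We assume that $h$ embeds a neighborhood of $\Lambda$, so that $e\ge d\ge3$. Let $\mu$ be the SRB measure and $\bar\mu=h_*\mu$, and put
$$C_0(r)=(\bar\mu\times\bar\mu)\{|y-y'|\le r\}.$$

**Theorem 1.** *Let $x_0$ be in the basin of $\Lambda$, and put $\ell=\log(1/\epsilon)$, $t_0=\ell^2$ and*
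$$S(r)=\frac{r^2}{T(r+\epsilon^2)}+\Big(\frac r{r+\epsilon}\Big)^{e}C_0(r+\epsilon). \tag{2}$$
*There are constants $K,\epsilon_0>0$ such that, whenever $\epsilon\le\epsilon_0$, $\ell^{3e}\le T\le\exp(\epsilon^{-1/2})$ and $\exp(-\epsilon^{-1/2})\le r\le1$,*
$$\langle C(r)\rangle\le K\,S(r),\qquad \Pr[\,C(r)<S(r)/K\,]\le K\exp(-\ell^2/K).$$

Thus $S$ gives the order of magnitude of the mean and, by Markov's inequality, of a typical single record. Some upper limit on $T$ is necessary, since the path may eventually leave the basin.

To read off the regimes, suppose that $C_0(r)=r^{D+o(1)}$ with $D<e$. Fact (F2) below implies $D\ge2$. For $r=\epsilon^a$ and $T=\epsilon^{-b}$ with $a,b>0$, Theorem 1 gives, in probability as $\epsilon\to0$,
$$\frac{\log C(r)}{\log\epsilon}\to\min\{\,b+\max(a,2a-2),\ \max(Da,\,D+e(a-1))\,\}.$$
The two expressions cross exactly once as $a$ increases, which yields the following cases.

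| Record length | Slopes as $r$ decreases | Crossover radii |
|---|---|---|
| $1\ll T\ll\epsilon^{1-D}$ | $D,\ 1,\ 2$ | $T^{-1/(D-1)},\ \epsilon^2$ |
| $\epsilon^{1-D}\ll T\ll\epsilon^{2-D-e}$ | $D,\ e,\ 1,\ 2$ | $\epsilon,\ (\epsilon^{e-D}/T)^{1/(e-1)},\ \epsilon^2$ |
| $T\gg\epsilon^{2-D-e}$ | $D,\ e,\ 2$ | $\epsilon,\ (\epsilon^{e-D-2}/T)^{1/(e-2)}$ |

All four regimes appear only in the middle case. In every case the Brownian and chaotic regimes are separated by a factor of at least order $1/\epsilon$ in radius.

We turn to the proof. Its main step is a noisy version of the volume lemma of Bowen and Ruelle [14]. Comparing noisy paths with true orbits by shadowing goes back to Kifer [11]. What we need is a comparison at resolution $\epsilon$ that loses only a constant factor. Below, $K$, $c$ and the constants implied by $\lesssim$ and $\asymp$ are independent of $\epsilon$, $r$, $T$ and the noise realization.

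Let $J_m(z)$ be the Jacobian of $\phi^m$ along $E^u_z$. Put $\operatorname{dist}_m(z,w)=\max_{j=0,\dots,m}|\phi^jz-\phi^jw|$, and let $B_m(z,\rho)$ be the corresponding closed ball in $\Lambda$. We use four standard facts about hyperbolic attractors [14–16].

- **(F1)** In a neighborhood of $\Lambda$, $\operatorname{dist}(\phi^tx,\Lambda)\le K\exp(-ct)\operatorname{dist}(x,\Lambda)$ for $t\ge0$.
- **(F2)** For each small fixed $\rho$, $\mu(B_m(z,\rho))\asymp1/J_m(z)$ uniformly in $m$ and $z\in\Lambda$. Also, $\mu$ has bounded densities on local weak unstable manifolds, so a Euclidean ball of radius $R$ has measure $\lesssim R^2$.
- **(F3)** If $p_j\in\Lambda$ satisfy $|\phi^1p_j-p_{j+1}|\le\zeta$ with $\zeta$ small, there are $w\in\Lambda$ and times $s_j$ with $s_0=0$, $|\phi^{s_j}w-p_j|\le K\zeta$ and $|s_{j+1}-s_j-1|\le K\zeta$.
- **(F4)** For each $\delta>0$ there is an integer $L_0$ such that, for all $p,z\in\Lambda$, some $w\in\Lambda$ and $t\in[0,L_0]$ satisfy $|w-p|\le\delta$ and $|\phi^{t+s}w-\phi^sz|\le\delta$ for all $s\ge0$. This follows from a dense orbit and the local product structure.

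Choose the unit of time so that $(k-1)\tau\le1$, so that $\phi^1$ halves small distances to $\Lambda$, and so that it expands $E^u$ and contracts $E^s$ by a factor of at least 10. This changes only constants. Cut off $F$ outside a large ball containing $\Lambda$ and the forward orbit of $x_0$. Put
$$\omega_i=\sup_{0\le t\le1}|W_{i+t}-W_i|,\qquad\eta=\epsilon^{1/2},\qquad n=\lceil\log_2(1/\epsilon)\rceil .$$
By Gronwall's inequality, the solution map from time $i$ to time $i+t$, with $t\le1$, differs from $\phi^t$ by $O(\epsilon\omega_i)$ in the $C^1$ norm.

Call the noise *tame* if $\epsilon\omega_i\le\eta$ on all unit intervals considered. All times are at most $\exp O(\epsilon^{-1/2})$, so tameness fails with probability $O(\exp(-c/\epsilon))$. Additive errors of this size are smaller than every power of $S(r)$, $1/T$ and $\epsilon$, and we omit them.

Call a point *near* if it is within $O(\eta)$ of $\Lambda$. By (F1), under tame noise a near point stays near, and the path from $x_0$ is near from time $t_0/2$ onward. In particular, the path does not feel the cutoff.

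For $0<t\le1$, the transition density of (1) lies between two functions of the form
$$K_1(\epsilon^2t)^{-d/2}\exp\!\big(-K_2|x'-\phi^tx|^2/(\epsilon^2t)\big), \tag{3}$$
with positive constants $K_1,K_2$. These are the Gaussian bounds for Lipschitz drifts [17], applied to $(X_t-\phi^tx)/\epsilon$. The drift of that process vanishes at the origin and has a Lipschitz constant independent of $\epsilon$.

Around each $z\in\Lambda$ we use the chart
$$\Psi_z(a,\xi)=\phi^a(z+\xi),\qquad \xi=\xi^u+\xi^s\in E^u_z\oplus E^s_z,$$
with the maximum norm $\|\cdot\|$ of the three components. The *box* at $z$ is the set $\|(a,\xi)\|\le\delta_0$. The noise-free flow commutes with translation in $a$. Hence, between the charts at $\phi^jz$ and $\phi^{j+1}z$, the noisy time-one map has the form
$$(a,\xi^u,\xi^s)\mapsto(a,A^u_j\xi^u,A^s_j\xi^s)+g_j(a,\xi), \tag{4}$$
where $A_j^{u},A_j^{s}$ are the restrictions of $\nabla\phi^1$ and
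$$\|g_j\|\lesssim\|\xi\|^2+\epsilon\omega_j,\qquad\|\nabla g_j\|\lesssim\|\xi\|+\epsilon\omega_j .$$
Take $\delta_0$ small, so that under tame noise $\|\nabla g_j\|\le1/100$ and $\|g_j\|\le\|\xi\|/100+K\epsilon\omega_j$ in the box. Then fix $\delta$ so that every point within $3\delta$ of $z$ has chart norm at most $\delta_0/32$.

A path *follows $z$ for $m$ steps* if $X_j$ is in the box at $\phi^jz$ for $j=0,\dots,m$. We then write its coordinates as $(a_j,\xi_j)$.

A *u-set* is a Borel subset of a box that is the graph of a function $\xi^u\mapsto(a,\xi^s)$ with Lipschitz constant at most $1/2$. It is a *disc of radius $\gamma$* if the domain of this function is a ball of radius $\gamma$. The splitting is continuous and $\delta_0$ is small. So, in the chart of any other box that meets it, a u-set is a graph with Lipschitz constant at most 1, and a disc contains a graph over the ball of radius $\gamma/2$ about its center. Volumes $|U|$ and integrals over u-sets refer to $d_u$-dimensional Hausdorff measure.

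**Lemma 1.** *Fix tame noise, $z\in\Lambda$ and $1\le m\le\epsilon^{-1/4}$. Let $G$ be the solution map from time $0$ to time $m$, and put $M_j=1+\sum_{0\le i<m}2^{-|i-j|}\omega_i$. For a u-set $U$, let $U_z$ consist of its points whose paths follow $z$ for $m$ steps.*

*(a) A path that follows $z$ satisfies $|X_{j+t}-\phi^{j+t+a_j}z|\lesssim\epsilon M_j$ for $n\le j\le m-n$ and $|t|\le10$.*

*(b) The set $G(U_z)$ is a u-set, $\operatorname{diam}U_z\lesssim9^{-m}$, and $|G(B)|\asymp J_m(z)|B|$ for Borel $B\subset U_z$. In particular, $|U_z|\lesssim1/J_m(z)$.*

*(c) If $U$ is a disc of radius $\gamma\in[\delta_0/8,\delta_0/2]$ with center within $3\delta$ of $z$, then $G(U_z)$ contains a disc of radius $\gamma/4$. In particular, $|U_z|\gtrsim1/J_m(z)$.*

*Proof.* Solve the stable component of (4) forward and the unstable component backward. For $0<j<m$ this gives
$$\|\xi_j\|\le\tfrac14\max(\|\xi_{j-1}\|,\|\xi_{j+1}\|)+K\epsilon(\omega_{j-1}+\omega_j).$$
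Iterate, always moving to the larger neighbor and stopping at $0$ or $m$. The $l$th error term is $\lesssim4^{-l}2^l\epsilon M_j$, so
$$\|\xi_j\|\le2^{-\min(j,m-j)}\max(\|\xi_0\|,\|\xi_m\|)+K\epsilon M_j. \tag{5}$$
Since $2^{-n}\le\epsilon$, this proves (a) at $t=0$. Gronwall's inequality extends it to $|t|\le10$.

For (b), take two points of $U_z$. The unstable component of their difference is initially the largest. One step multiplies it by at least 9, while the other components become at most $1.01$ times its previous size. Induction gives the first two claims.

By (4) and (5), step $j$ acts on the unstable coordinates as $A^u_j$ composed with a Lipschitz perturbation of the identity. The Lipschitz constant of the perturbation is at most $1/100$ and is $\lesssim2^{-\min(j,m-j)}+\eta$. These constants have a bounded sum, so volumes are multiplied by $J_m(z)$ up to a bounded factor.

For (c), the disc contains a graph over $\|\xi^u\|\le\gamma/4$ on which $|a|,\|\xi^s\|\le3\gamma/4$. We show inductively that each image contains a graph over the same ball, with $\|\xi^s\|\le3\gamma/4$ and $|a|\le\gamma$. For $\|\zeta\|\le\gamma/4$, the map $\xi^u\mapsto(A_j^u)^{-1}(\zeta-g^u_j)$, evaluated on the current graph, is a contraction of that ball. Its fixed point is a preimage of $\zeta$. The bound on $\xi^s$ persists by (4), and the slope is controlled as in (b). By (5), applied to the steps already taken, the total change in $a$ is $O(\gamma^2+m\eta)$. This is below $\gamma/4$. ∎

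Let $Z_m\subset\Lambda$ be a maximal set whose points are more than $\delta$ apart in $\operatorname{dist}_m$. The balls $B_m(z,\delta/2)$ are disjoint and the balls $B_m(z,\delta)$ cover $\Lambda$. Hence $\sum_{z\in Z_m}1/J_m(z)\asymp1$.

By (F2), $J_m$ varies by a bounded factor on a $\operatorname{dist}_m$-ball of radius $O(\delta_0)$. Comparing measures shows that such a ball contains boundedly many points of $Z_m$. Any path therefore follows boundedly many $z\in Z_m$.

Conversely, by (F3) a tame path from a near point stays within $O(m\eta)$ of an orbit in $\Lambda$ for $m$ steps. For $m\le\epsilon^{-1/4}$ it thus stays within $2\delta$ of the orbit of some $z\in Z_m$ at those steps. We say that it *tracks* $z$.

**Lemma 2.** *For a path started at a near point, $t\ge n+1$, and Borel $f:\mathbb R^d\to[0,1]$,*
$$\inf_U\int_Uf\ \lesssim\ \langle f(X_t)\rangle\ \lesssim\ \sup_U\int_Uf .$$
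*The supremum is over u-sets of near points. The infimum is over discs of near points with radius $\delta_0/8$.*

*Proof.* By the Markov property we may take $t=n+1$. Work in a chart centered within $O(\eta)$ of $\phi^1X_0$. By (3), the law of $X_1$ is bounded above and below by constant multiples of mixtures of uniform laws on flat discs $U^0$ of radius $\epsilon$, parallel to $E^u$ and consisting of near points. For the upper bound, note that a Gaussian of width $\epsilon$ is dominated by a multiple of a wider Gaussian averaged over such a disc.

Fix $U^0$ and tame noise for the next $n$ steps. Let $U$ be the concentric flat disc of radius $\delta_0/2$. If a point of $U^0$ tracks $z\in Z_n$, Lemma 1 gives $|U_z|\asymp1/J_n(z)$. It also gives $\operatorname{diam}U_z\ll\epsilon$, so $U_z$ lies in the doubled disc $2U^0$. The sets $U_z$ have bounded overlap, so the sum of $1/J_n(z)$ over these $z$ is $\lesssim|U^0|$. Hence
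$$\int_{U^0}f\circ G\lesssim\sum_z\frac1{J_n(z)}\int_{G(U^0_z)}f\lesssim|U^0|\sup_{U'}\int_{U'}f .$$

For the lower bound, use only those $z$ tracked by a point of the half disc $\frac12U^0$. The corresponding $U_z$ cover this half disc, so $\sum1/J_n(z)\gtrsim|U^0|$. They lie in $U^0$ with bounded overlap, and each $G(U_z)$ contains a disc of radius $\delta_0/8$. Thus
$$\int_{U^0}f\circ G\gtrsim|U^0|\inf_{U'}\int_{U'}f .$$
Averaging over $U^0$ and the noise finishes the proof. ∎

Call $f:\mathbb R^d\to[0,1]$ *slow* if $f(x)\le K(1+|x-x'|/\epsilon)^{e+1}f(x')$ for all $x,x'$, with a fixed $K$. The next lemma compares the noisy process with the SRB measure down to the noise scale.

**Lemma 3.** *There is a constant $L$ such that, for a path started at a near point, $t\ge3n$, and slow $f$,*
$$\int_t^{t+L}\langle f(X_s)\rangle\,ds\asymp\int f\,d\mu .$$

*Proof.* By Lemma 2 and the Markov property, we may restart the path from the volume measure on a u-set $U$ for the upper bound, or on a disc $U$ for the lower bound. We measure time from this restart and fix tame noise.

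For the upper bound, take $m=2n$, $z\in Z_m$, a path from $U_z$, and $w\in B_m(z,\delta/2)$. Apply Lemma 1(a) to the path and, with zero noise, to $w$. For $0\le s\le1$, the point $X_{n+s}$ is then within $O(\epsilon M_n)$ of $\phi^{n+s+b}w$, for a shift $|b|\le1$ independent of $s$. Therefore
$$\int_0^1f(X_{n+s})\,ds\lesssim M_n^{e+1}\int_{-1}^2f(\phi^{n+s}w)\,ds .$$
Integrate over $U_z$, average over $w$, and use $|U_z|\lesssim\mu(B_m(z,\delta/2))$. Sum over the disjoint balls. The invariance of $\mu$ and $\langle M_n^{e+1}\rangle\lesssim1$ give the upper bound for a unit time interval, and hence for length $L$.

For the lower bound, choose $p\in\Lambda$ within $O(\eta)$ of the center of $U$. For each $z\in Z_{2n}$, take $w_z$ and $t_z\le L_0$ from (F4). Apply Lemma 1(c) to $w_z$ with $m=2n+L_0$. This gives
$$|U_{w_z}|\gtrsim1/J_m(w_z)\asymp\mu(B_{2n}(z,\delta)).$$
These sets have bounded overlap. Indeed, if $U_{w_z}$ meets $U_{w_{z'}}$ and $|t_z-t_{z'}|\le\delta_0$, then $\operatorname{dist}_{2n}(z,z')=O(\delta_0)$.

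Take a path from $U_{w_z}$ and a point $w\in B_{2n}(z,\delta)$. Apply Lemma 1(a) to the path at $j=n+\lfloor t_z\rfloor$. Apply it also to $w$ and $\phi^{t_z}w_z$, both of which follow $z$. Since $M_j\lesssim M_n$, we obtain
$$\int_0^1f(\phi^{n+s}w)\,ds\lesssim M_n^{e+1}\int_{n-1}^{n+L_0+2}f(X_s)\,ds .$$
With probability at least $1/2$, $M_n$ is below a fixed constant. On that event, integrate over $w$, average over $U_{w_z}$, and sum over $z$. The balls cover $\Lambda$ and the $U_{w_z}$ have bounded overlap, so the lower bound follows with $L=L_0+3$. ∎

We need one elementary inequality. For finite measures on $\mathbb R^e$, write $[\lambda,\lambda']_r=(\lambda\times\lambda')\{|y-y'|\le r\}$. Partition space into cubes of diameter $r$. Each cube is within $\theta r$ of $O(\theta^e)$ others, so the Cauchy–Schwarz inequality gives
$$[\lambda,\lambda']_{\theta r}\lesssim\theta^e\,[\lambda,\lambda]_r^{1/2}\,[\lambda',\lambda']_r^{1/2},\qquad\theta\ge1. \tag{6}$$
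Put
$$q=\frac{r^2}{r+\epsilon^2},\qquad R=r+\epsilon,\qquad\psi(y)=(1+|y|/R)^{-e-1},\qquad\Theta=\psi*\bar\mu .$$
Inequality (6) gives $C_0(R)\gtrsim R^e$. Summing over dyadic shells, and using (6) and (F2), gives
$$\int\Theta\,d\bar\mu\asymp C_0(R),\qquad\int\Theta\,d\lambda\lesssim\big([\lambda,\lambda]_R\,C_0(R)\big)^{1/2},\qquad\sup\Theta\lesssim R^2. \tag{7}$$

The function $\Theta\circ h$ is slow. Moreover, $|Y_s-h(X_s)|$ is at most a constant times $\epsilon$ times the oscillation of $W$ on $[s,s+1]$. Hence $\langle\Theta(Y_s)\mid X_s\rangle\asymp\Theta(h(X_s))$. Under the conditions of Lemma 3, therefore,
$$\int_t^{t+L}\langle\Theta(Y_s)\rangle\,ds\asymp C_0(R). \tag{8}$$

*Proof of Theorem 1.* Let $I_i=[t_0+i,t_0+i+1]$, and let $N_{ij}$ be the area of the set of $(s,t)\in I_i\times I_j$ with $|Y_s-Y_t|\le r$. For the upper bound we treat short, intermediate and long lags in turn.

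*Short lags.* For $u\le\tau$ and tame noise,
$$Y_{s+u}-Y_s=uV(X_s)+\epsilon\Delta_{s,u}+O(u^2+u\eta). \tag{9}$$
Here $V=(\nabla h)F$, and $\Delta_{s,u}$ is the centered Gaussian vector of Brownian increments, with covariance $u$ times the identity. The speed $|V|$ is bounded below near $\Lambda$.

For lags up to a small constant $u_0$, the event $|Y_{s+u}-Y_s|\le r$ thus requires $u\lesssim r$ or $\epsilon|\Delta_{s,u}|\gtrsim u$. The second alternative has probability $\lesssim\exp(-cu/\epsilon^2)$. The probability of the event, integrated over $u\le u_0$, is therefore $\lesssim r+\epsilon^2$.

Alternatively, apply (3) successively to the $k$ blocks of $Y_{s+u}-Y_s$, whose time intervals do not overlap. This bounds the same probability by $K\min\{1,(r/(\epsilon\sqrt u))^e\}$. Since $e>2$, its integral is $\lesssim r^2/\epsilon^2$. The smaller of the two bounds is $\lesssim q$.

Splitting $I_i$ into pieces of length at most $u_0$ and using (6) now gives $\langle N_{ii}\rangle\lesssim q$. This also holds conditionally on the past, whenever the path is near at the start of $I_i$. By (6), $N_{ij}\lesssim(N_{ii}N_{jj})^{1/2}$. Since $N_{ii}$ is determined by time $t_0+i+2$, it follows that
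$$\langle N_{ij}\rangle\lesssim q\quad\text{for all }i,j,\qquad\langle N_{ij}^2\rangle\lesssim q^2\quad\text{for }|i-j|\ge2. \tag{10}$$

*Intermediate lags.* For $2\le m\le4n$ we claim that
$$\Pr[N_{i,i+m}>0]\lesssim\rho:=r+\eta+9^{-m}.$$
Since $h$ is bi-Lipschitz around $\Lambda$, the event forces $X_{t_0+i+m}$ to lie within $O(r+\eta)$ of the arc $\{\phi^bX_{t_0+i}:|b|\le1\}$. By Lemma 2, replace the law of $X_{t_0+i}$ by volume on a u-set $U$. Fix tame noise and cover $U$ by the sets $U_z$, $z\in Z_m$.

On each $U_z$ the starting point is determined to within $O(9^{-m})$. The endpoint must therefore lie within $O(\rho)$ of one fixed arc. In a chart, this arc consists of boundedly many segments with constant $\xi$. Its $O(\rho)$-neighborhood thus meets the u-set $G(U_z)$ in volume $\lesssim\rho$. Pulling back by Lemma 1(b) and using $\sum_z1/J_m(z)\lesssim1$ proves the claim.

By (10) and the Cauchy–Schwarz inequality, $\langle N_{i,i+m}\rangle\lesssim q\rho^{1/2}$. All pairs with $|i-j|\le4n$ therefore contribute
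$$\lesssim\frac qT\big(1+n(r+\eta)^{1/2}\big)$$
to $\langle C(r)\rangle$. If $r\le n^{-2}$, this is $\lesssim q/T$. Otherwise it is $\lesssim n/T\lesssim r^e\lesssim(r/R)^eC_0(R)$, because $T\gtrsim n^{3e}$.

*Long lags.* Apply (3) to the steps from $t-1$ to $t,t+\tau,\dots,t+(k-1)\tau$, and integrate out the unobserved coordinates. Given $X_{t-1}=x$, the density of $Y_t$ is $\lesssim\epsilon^{-e}\exp(-c|y-h(\phi^1x)|^2/\epsilon^2)$. Hence
$$\Pr\big[\,|Y_t-y|\le r\mid X_{t-1}=x\,\big]\lesssim(r/R)^e\,\psi\big(y-h(\phi^1x)\big).$$
The last factor is a slow function of $x$, uniformly in $y$, and its $\mu$-integral is $\Theta(y)$.

For $m>4n$, condition on the path up to time $t_0+i+2$ and take $y=Y_s$ with $s\in I_i$. Lemma 3 and (8) give
$$\langle N_{i,i+m}\rangle\lesssim(r/R)^e\int_{I_i}\langle\Theta(Y_s)\rangle\,ds\lesssim(r/R)^eC_0(R).$$
Summing over all pairs proves the upper bound.

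*Lower bound.* Divide each $I_i$ into equal pieces of length comparable to $cq$, with $c$ small. We have $q\le r$ and $\epsilon\sqrt q\le r$. So, on an event of probability at least $1/2$ that depends only on the relevant Brownian increments, $Y$ moves by at most $r$ during a given piece.

The fractions of such pieces in $I_i$ are independent over even $i$, and also over odd $i$. By Hoeffding's inequality, at least a quarter of all pieces qualify, except with probability $2\exp(-cT)$. Counting pairs within these pieces gives $C(r)\gtrsim q/T$.

It remains to treat the case $(r/R)^eC_0(R)\ge q/T$. In this case
$$TC_0(R)\ge q(R/r)^2\ge R .$$
Divide the record into blocks of length $6n$. Let $\sigma_b$ be the integral of $\Theta(Y_t)$ over block $b$, omitting its last unit of time. Then $\sigma_b$ is determined by the end of the block, and $0\le\sigma_b\le KnR^2$ by (7). By (8), its conditional mean is $\gtrsim nC_0(R)$ if the block starts at a near point.

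Since $\exp(-x)\le1-x/2$ on $[0,1]$, the conditional mean of $\exp[-\sigma_b/(KnR^2)]$ is at most $\exp[-cC_0(R)/R^2]$. Multiply over the blocks and apply Markov's inequality. This gives $\sum_b\sigma_b\gtrsim TC_0(R)$, except with probability $\exp[-cTC_0(R)/(nR^2)]$. The exponent is large, since
$$\frac{TC_0(R)}{nR^2}\gtrsim\frac{\max(R^{-1},TR^{e-2})}{n}\ge\frac{T^{1/(e-1)}}{n}\gtrsim\ell^2 .$$

Outside the exceptional event, apply (7) to the normalized occupation measure of $Y$. We obtain $C_0(R)\lesssim(C(R)C_0(R))^{1/2}$, so $C(R)\gtrsim C_0(R)$. Finally, (6) gives $C(r)\gtrsim(r/R)^eC(R)\gtrsim(r/R)^eC_0(R)$. ∎

The four-dimensional model of Lorenz [18] used in Ref. [6] is not known to be hyperbolic. The Brownian crossover, however, can be found exactly for any vector field, and also for the second algorithm used there, that of Higuchi [19].

In continuous time, Higuchi's curve length at lag $u$ is proportional to $H(u)/u^2$, where $H(u)$ is the time average of $|X^1_{t+u}-X^1_t|$. The local Higuchi dimension is then $2-d\log H/d\log u$. An overbar on a function of time will denote its average over $0\le t\le T$.

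**Theorem 2.** *Let $F$ be any smooth field with a forward complete flow. Fix $T$, take $t_0=0$, and let $e\ge3$. Suppose that the curve $y(t)=h(\phi^tx_0)$, $0\le t\le T$, has no self-intersections and has speed $v(t)>0$. Put $\alpha=e/2-1$ and $f(t)=F_1(\phi^tx_0)$. For fixed $\rho,\sigma>0$, in probability as $\epsilon\to0$,*
$$\epsilon^{-2}C(\epsilon^2\rho)\to\frac4T\int_0^\rho s\,\overline{\mathrm I_\alpha(vs)\,\mathrm K_\alpha(vs)}\,ds, \tag{11}$$
$$\epsilon^{-2}H(\epsilon^2\sigma)\to P(\sigma)+Q(\sigma). \tag{12}$$
*Here $\mathrm I_\alpha$ and $\mathrm K_\alpha$ are modified Bessel functions, and*
$$P=\sqrt{2\sigma/\pi}\;\overline{\exp(-f^2\sigma/2)},\qquad Q=\sigma\,\overline{|f|\operatorname{erf}\big(|f|\sqrt{\sigma/2}\big)} .$$

*Proof.* Cut off $F$ away from the orbit segment. Under tame noise, $Y_t=y(t)+O(\eta)$ uniformly. Lags above a small constant $u_0$ then contribute nothing to $C(\epsilon^2\rho)$ for small $\epsilon$. By the argument following (9), lags between $A\epsilon^2$ and $u_0$ contribute $O(\epsilon^2\exp(-cA))$ in the mean, for large $A$.

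For $u=\epsilon^2\sigma$ with $\sigma\le A$, Eq. (9) gives
$$\epsilon^{-2}(Y_{t+u}-Y_t)=\sigma y'(t)+\epsilon^{-1}\Delta_{t,u}+o(1)$$
uniformly. The vector $\epsilon^{-1}\Delta_{t,u}$ has the law of $\sqrt\sigma\,\chi$, with $\chi$ standard Gaussian. These vectors at times $t$ and $t'$ are independent unless $|t-t'-j\tau|\le A\epsilon^2$ for some $|j|<k$. Time averages of square-integrable functions of them therefore have variance $O(\epsilon^2)$.

Absorb the $o(1)$ term by an arbitrarily small change of $\rho$, and then let $A\to\infty$. The limit in (11) is
$$\frac2{T^2}\int_0^Tdt\int_0^\infty\Pr\big[\,|\sigma y'(t)+\sqrt\sigma\,\chi|\le\rho\,\big]\,d\sigma .$$
The inner integral is the integral, over $|x|\le\rho$, of the Green function of Brownian motion with drift $y'$, namely
$$2(2\pi)^{-e/2}(v/|x|)^\alpha\exp(y'\cdot x)\,\mathrm K_\alpha(v|x|).$$
The integral of $\exp(y'\cdot x)$ over the sphere $|x|=s$ is $(2\pi)^{e/2}s^{e-1}(vs)^{-\alpha}\mathrm I_\alpha(vs)$. This proves (11).

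The same argument for a single coordinate shows that $\epsilon^{-2}H(\epsilon^2\sigma)$ tends to the time average of $\langle|\sigma f+\sqrt\sigma\,\chi_1|\rangle$. This average equals $P+Q$. ∎

The product $\mathrm I_\alpha(x)\mathrm K_\alpha(x)$ tends to $1/(e-2)$ as $x\to0$ and is asymptotic to $1/(2x)$ as $x\to\infty$. The limit (11) thus passes from slope 2 to slope 1. Differentiation gives $\sigma(P+Q)'=P/2+Q$, so the limit (12) has Higuchi dimension $1+P/[2(P+Q)]$. This passes from $3/2$ to 1 unless $f$ vanishes identically. The asymptotes of the two curves intersect at
$$r_*=(e-2)\,\epsilon^2\,\overline{1/v},\qquad u_*=\frac{2\epsilon^2}{\pi\,\big(\overline{|f|}\big)^2},$$
with no adjustable constants.

The scale $r\sim\epsilon$ can also be seen in the Lorenz model itself, where $F_i=X_{i+1}(X_{i+2}-X_{i+3})-X_i+c_0$ with indices modulo 4. We use the variance balance familiar from passive scalar mixing [20].

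The quadratic terms conserve $|X|^2$, so the stationary density $\varrho$ has all moments. It is therefore bounded, because the drift lies in $L^p(\varrho)$ for some $p>4$ [21]. Multiply the stationary equation $\frac12\epsilon^2\nabla^2\varrho=\nabla\cdot(F\varrho)$ by $\varrho$ and integrate against a cutoff. The cutoff errors vanish since $\int(1+|F|)\varrho^2<\infty$. With $\nabla\cdot F=-4$ we get
$$\epsilon^2\int|\nabla\varrho|^2=4\int\varrho^2 .$$

The Gaussian-kernel correlation integral [8] of $\varrho$, with kernel $\exp(-|x-x'|^2/2r^2)$, is proportional to $r^4\int|\hat\varrho(\kappa)|^2\exp(-r^2|\kappa|^2/2)\,d\kappa$. Its logarithmic slope is $\nu(r)=4-r^2\kappa_r^2$, where $\kappa_r^2$ is the mean of $|\kappa|^2$ under the normalized integrand. This mean decreases with $r$, and the balance above gives $\kappa_0^2=4/\epsilon^2$. Hence, for every $\epsilon$ and $c_0$,
$$\nu(r)\ge4-4r^2/\epsilon^2,$$
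with equality up to $o(r^2)$ as $r\to0$. For an infinite record of the state vector, this slope cannot reach the attractor value $3.3$ at any radius below $0.41\epsilon$.

In summary, Eq. (2) turns the numerical separation of Brownian and chaotic scaling found in Ref. [6] into a quantitative theorem. It also gives the record lengths needed to see each regime, and proves a form of the noise scaling of Refs. [2,3] for all hyperbolic attractors of flows. Our results assume continuous sampling and no measurement noise. The full law (2) is not proved for nonhyperbolic attractors, where homoclinic tangencies can amplify noise [22] and may alter its second term.
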